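# Fixed-point-free automorphisms satisfying an identity: a short proof, one prime at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moens proved that a finite group with a fixed-point-free automorphism satisfying a good polynomial identity has the form $B\rtimes(C\times D)$. Here $B$ and $C$ involve only exceptional primes, and $D$ is nilpotent of bounded class. We give a short proof by reducing the identity modulo one prime at a time. The proof uses only one of Moens's three invariants and no embedding theorem for Lie rings. It also shows that the factor $C$ can be omitted.

## 1. Introduction

Let $r=a_0+a_1t+\dots+a_dt^d\in\mathbb Z[t]$. For an endomorphism $\alpha$ of a group $G$, put
$$x^{r(\alpha)}=x^{a_0}\,\alpha(x^{a_1})\cdots\alpha^d(x^{a_d}).$$
Following [M], call $r$ an *identity* of $\alpha$ if $r=r_1+\dots+r_m$, where $x^{r_1(\alpha)}\cdots x^{r_m(\alpha)}=1$ for all $x\in G$. A constant identity merely bounds the exponent, so we assume throughout that $r$ has degree $d\ge1$.

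Call $r$ *good* if $r(0)r(1)\ne0$ and $r$ has no divisor $s(t^u)$ with $u\ge2$ and $s\in\mathbb Z[t]$ non-constant. For $u\geq 2$ put
$$r_{u,j}=\sum_{i\equiv j\ (\mathrm{mod}\ u)}a_it^i,\qquad I_u=(r_{u,0},\dots,r_{u,u-1})\subseteq\mathbb Z[t].$$
Note that $I_u=I_{d+1}$ for $u>d$. The integer $\operatorname{Cong}(r)$ is the non-negative generator of $\mathbb Z\cap\bigcap_{u\ge2}I_u$. A finite group is an *$n$-group* if every prime dividing its order divides $n$.

### Previous results

A finite group with a fixed-point-free automorphism of prime order $p$ is nilpotent (Thompson [T]). Its class is bounded in terms of $p$ (Higman [H]), and is at most $(p-1)^{2^{p-1}}$ (Kreknin and Kostrikin [K, KK]). Moens generalized these results using two further invariants, $\operatorname{Discr}_*(r)$ and $\operatorname{Prod}(r)$, which are recalled in §3.3.

**Theorem** (Moens [M, Theorem 1.2.8]). *Let $G$ be a finite group with a fixed-point-free automorphism that has a good identity $r$ of degree $d$. Then $G$ is solvable and $G=B\rtimes(C\times D)$, where $B$ is a $\operatorname{Cong}(r)$-group, $C$ is a nilpotent $\operatorname{Discr}_*(r)\operatorname{Prod}(r)$-group, and $D$ is nilpotent of class at most $d^{2^d}$.*

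The most recent treatment I know is that of Burde and Moens [BM]. It follows the same route as [M], with the same three invariants, an embedding theorem for Lie rings, and a quoted theorem of Shalev [S].

### What is new

**Theorem 1.** *Let $G$ be a finite group with a fixed-point-free automorphism $\alpha$ that has a good identity $r$ of degree $d$. Then $G$ is solvable and*
$$G=B\rtimes D,$$
*where $B$ is a $\operatorname{Cong}(r)$-group, and $D$ has order prime to $\operatorname{Cong}(r)$ and is nilpotent of class at most $d^{2^d-1}$.*

Thus Moens's theorem holds with $C=1$.

The earlier proofs grade a Lie ring by the *complex* roots of $r$. This is what requires $\operatorname{Discr}_*$, $\operatorname{Prod}$ and the embedding theorem, and it is why the primes in $C$ are lost. We use instead a single observation:

> If $q\nmid\operatorname{Cong}(r)$, then $r$ has no divisor $t^u-c$ with $u\ge2$ over $\overline{\mathbb F}_q$.

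This gives both a normal $q$-complement and the bound on the class of a Sylow $q$-subgroup.

| Step | In [M] | Here |
|---|---|---|
| Nilpotency modulo $B$ | A minimal counterexample, analysed in ten claims | One eigenvector |
| Constructing a grading | Two extra invariants, isolators, and a five-claim embedding theorem | Generalized eigenspaces over $\overline{\mathbb F}_q$ |
| Bounding the class | Lemmas on partial products, commutator rearrangements, and Shalev's theorem | One self-contained induction |

Several ingredients are classical. Permuting weight spaces and passing to the associated Lie ring go back to Higman [H]. Proposition 4 is essentially known [K, KK, S, M2]. Its proof below merges Kreknin's descent with the Kreknin–Kostrikin estimate, and proves the latter by shrinking supports. Identities on elementary abelian sections were used by Khukhro and Moens [KM] to bound the Fitting height.

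Besides textbook facts (the Schur–Zassenhaus theorem and the associated Lie ring), the proof of Theorem 1 quotes one result, as does [M].

**Rowley's theorem** [R]. *A finite group with a fixed-point-free automorphism is solvable.*

This citation cannot be avoided. Every automorphism of $G$ has the good identity $|G|(t-2)$, so the solvability assertion in Moens's theorem is Rowley's theorem itself. We use it for nothing else.

Section 2 contains the whole proof of Theorem 1. Section 3 recovers the other structure theorems of [M].

## 2. Proof of Theorem 1

Since $\alpha$ is fixed-point-free, the map $x\mapsto x^{-1}\alpha(x)$ is injective. It is therefore bijective on every $\alpha$-invariant subgroup, and hence on every $\alpha$-invariant section. So $\alpha$ is fixed-point-free on each such section, and it still has the identity $r$ there. On an abelian section, written additively, $\alpha-1$ is invertible and $r(\alpha)=0$.

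### 2.1. No binomial divisors

**Lemma 2.**

(a) *If $r$ is good, then $\operatorname{Cong}(r)\neq0$.*

(b) *If $\operatorname{Cong}(r)$ is non-zero in a field $F$, then no $t^u-c$ with $u\ge2$ and $c\in F$ divides $r$ in $F[t]$. In particular, $r\ne0$ in $F[t]$.*

*Proof.* (a) Otherwise $\mathbb Z\cap I_u=0$ for some $u\ge 2$, so the $r_{u,j}$ have a common complex root $\lambda$. It is non-zero because $r(0)\neq0$. Write $r_{u,j}=t^js_j(t^u)$. The primitive minimal polynomial $s$ of $\lambda^u$ divides every $s_j$. So $s(t^u)$ divides $r$, a contradiction.

(b) Modulo $t^u-c$, each $r_{u,j}$ is a scalar multiple of $t^j$. So if $t^u-c$ divides $r$, it divides every $r_{u,j}$. It then divides the non-zero constant $\operatorname{Cong}(r)$, which is absurd. ∎

### 2.2. Normal complements

**Proposition 3.** *Let $G,\alpha,r$ be as in Theorem 1, with $G$ solvable. Then $G$ has a normal $q$-complement for every prime $q\nmid\operatorname{Cong}(r)$.*

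*Proof.* Use induction on $|G|$. Let $V$ be a minimal non-trivial $\alpha$-invariant normal subgroup. It is elementary abelian, and $G/V$ has a normal $q$-complement $K/V$. If $q\nmid|V|$, then $K$ is the required subgroup. So let $V$ be a $q$-group. It suffices to show that $V$ is central, for then $K=V\times O_{q'}(K)$ by Schur–Zassenhaus, and $O_{q'}(K)$ is the required subgroup.

Suppose that $V$ is not central. Let $A$ be the last non-trivial term of the derived series of $G/C_G(V)$. By minimality of $V$ we have $C_V(A)=1$. So the abelian group $A$ fixes no non-zero vector of $W=V\otimes\overline{\mathbb F}_q$. Hence $A$ has a non-zero common eigenspace $W_\chi$ with character $\chi\ne1$.

The map $\alpha$ sends $W_\chi$ onto $W_{\chi\circ\alpha^{-1}}$. Every element of $A$ has the form $a^{-1}\alpha(a)$, so $\alpha$ does not fix $\chi$. Let $u\ge2$ be the length of the orbit of $\chi$. Choose an eigenvector $w\in W_\chi$ of $\alpha^u$, say $\alpha^uw=cw$.

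The vectors $w,\alpha w,\dots,\alpha^{u-1}w$ belong to distinct characters of $A$, so they are linearly independent. Thus $t^u-c$ is the minimal polynomial of $\alpha$ at $w$. It divides $r$, since $r(\alpha)w=0$. This contradicts Lemma 2(b). ∎

### 2.3. Lie algebras

**Proposition 4.** *Let $L\neq0$ be a finite-dimensional Lie algebra over $\overline{\mathbb F}_q$. Let $X$ be the set of eigenvalues of an automorphism $\alpha$ of $L$, and let $l=|X|$. If $X$ contains no coset $\lambda\langle\mu\rangle$ with $\mu\in X$, then $L$ is nilpotent of class at most $l^{2^l-1}$.*

*Proof.* The generalized eigenspaces satisfy $[L_\lambda,L_\mu]\subseteq L_{\lambda\mu}$, because $\lambda\mu$ is the only eigenvalue of $\alpha\otimes\alpha$ on $L_\lambda\otimes L_\mu$. So $L$ is graded by the finite cyclic group $\langle X\rangle$, which we now write additively as $\mathbb Z/n$. The hypothesis excludes the neutral element from $X$. Represent the elements of $X$ by integers
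$$0<e_1<\dots<e_l<n.$$

For a graded subalgebra $M$, put $M'=[M,M]$. Let $\nu(M)$ be the least $m$, possibly $\infty$, such that
$$[L,{}_mM]:=[L,\underbrace{M,\dots,M}_m]=0.$$
Then $\nu$ is monotone, $\nu(0)=1$, and $\nu(L)$ is the class of $L$. Let $H_i(M)$ be the subalgebra generated by $M_{e_1},\dots,M_{e_i}$, so that $H_0(M)=0$ and $H_l(M)=M$. We need two facts:
$$\nu(M)\le l\,\nu(M'),\tag{1}$$
$$H_i\big(H_i(M)'\big)\subseteq H_{i-1}(M)\qquad(1\le i\le l).\tag{2}$$

*Proof of (1).* Let $V\subseteq L$ be a graded $M$-submodule. The elements of $M$ act on $V/[V,M']$ as commuting operators. Let $U\ne0$ be a graded submodule of this quotient, with support $S\subseteq X$, and let $x\in M_e$ with $e\in X$. Then $[U,x]$ is a graded submodule of $U$, supported in $S\cap(S+e)$. This is a proper subset of $S$, since $S$ contains no coset of $\langle e\rangle$.

So any product of $l$ homogeneous operators kills the quotient; that is, $[V,{}_lM]\subseteq[V,M']$. Iterating gives $[L,{}_{lm}M]\subseteq[L,{}_mM']$ for all $m$, which proves (1).

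*Proof of (2).* The components of $H_i(M)'$ of degrees $e_1,\dots,e_{i-1}$ lie in $H_{i-1}(M)$ by definition. The component of degree $e_i$ is spanned by brackets $[y,x]$ with $x\in M_{e_j}$, $y\in M_{e_i-e_j}$ and $j\le i$. If $j=i$, then $y\in M_0=0$. Otherwise both degrees lie strictly between $0$ and $e_i$, so $x,y\in H_{i-1}(M)$. This proves (2).

Put $c_i=l^{2^{l-i}-1}$, so that $c_l=1$ and $c_{i-1}=lc_i^2$. We claim that
$$\nu(M)\le c_i\,\nu(H_i(M))\quad\text{for every graded subalgebra }M.$$
This is trivial for $i=l$. Suppose it holds for some $i\geq 1$, and put $N=H_i(M)$. Applying it to $M$ and to $N'$, and using (1) and (2), we get
$$\nu(M)\le c_i\,\nu(N)\le lc_i\,\nu(N')\le lc_i^2\,\nu(H_i(N'))\le c_{i-1}\,\nu(H_{i-1}(M)).$$
So the claim holds for all $i$. The case $i=0$, $M=L$ is the proposition. ∎

### 2.4. Conclusion

By Rowley's theorem, $G$ is solvable. Let $q$ be a prime that divides $|G|$ but not $\operatorname{Cong}(r)$, and let $K_q$ be the normal $q$-complement given by Proposition 3. It is characteristic, so $\alpha$ acts on the $q$-group $P=G/K_q$. Let $c$ be the class of $P$, and form the Lie algebra
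$$L=\bigoplus_{i=1}^c\big(\gamma_i(P)/\gamma_{i+1}(P)\big)\otimes_{\mathbb Z}\overline{\mathbb F}_q .$$
It is generated by its first component. Its last component is non-zero, because $\gamma_c(P)$ is a non-trivial finite abelian $q$-group. So $L$ has class exactly $c$.

On $L$ we have $r(\alpha)=0$, and both $\alpha$ and $\alpha-1$ are invertible. Since $r\ne0$ modulo $q$, the set $X$ of eigenvalues of $\alpha$ has at most $d$ elements. Every $\mu\in X$ has some finite order $u\ge2$. If $X$ contained a coset $\lambda\langle\mu\rangle$, then
$$\prod_{j=0}^{u-1}(t-\lambda\mu^j)=t^u-\lambda^u$$
would divide $r$, contrary to Lemma 2(b). So Proposition 4 gives $c\le d^{2^d-1}$.

Let $B$ be the intersection of all the $K_q$, with $B=G$ if there are none. Then $B$ is a normal $\operatorname{Cong}(r)$-subgroup, and $G/B$ embeds in $\prod_qG/K_q$. So $G/B$ has order prime to $\operatorname{Cong}(r)$ and is nilpotent of class at most $d^{2^d-1}$. By Schur–Zassenhaus, $B$ has a complement $D$. This proves Theorem 1. ∎

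## 3. The companion results of [M]

Nothing in this section is needed for Theorem 1.

We use one standard fact. If a fixed-point-free automorphism $\alpha$ of a finite group maps a subgroup $H$ to a conjugate $g^{-1}Hg$, then some conjugate of $H$ is $\alpha$-invariant. Indeed, write $g=x^{-1}\alpha(x)$ and take $xHx^{-1}$. This applies to Sylow subgroups, and to Hall subgroups of solvable groups.

### 3.1. Irreducible polynomials

The following is [M, Corollary 1.1.6], again without the factor $C$.

**Corollary 5.** *Let $r\in\mathbb Z[t]$ be irreducible over $\mathbb Q$, of degree $d$. There are positive integers $a,b$ with the following property. If a finite group $G$ has a fixed-point-free automorphism $\alpha$ with $x^{r(\alpha)}=1$ for all $x$, then $G$ is solvable and $G=A\cdot(B\rtimes D)$, where $A$ is an $a$-group, $B$ is a $b$-group, and $D$ is nilpotent of class at most $d^{2^d-1}$.*

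*Proof.* The group is solvable by Rowley's theorem. If $r(0)r(1)=0$, then $r=a_1t$ or $r=a_1(t-1)$. Since $\alpha$ and $\alpha-1$ are invertible on each factor of the derived series, $a_1$ kills these factors. Take $a=|a_1|$, $b=1$ and $A=G$.

Otherwise write $r=s(t^u)$ with $u$ maximal. Then $s$ is irreducible and is not a polynomial in any $t^v$ with $v\ge2$, so $s$ is good. Put $a=|r(1)|$ and $b=\operatorname{Cong}(s)$, which is positive by Lemma 2(a).

Write $G=AH$, where $A$ is a Hall subgroup for the primes dividing $a$, and $H$ is an $\alpha$-invariant Hall subgroup for the other primes. The automorphism $\alpha^u$ of $H$ has the identity $s$. It is fixed-point-free, since any fixed point satisfies $x^{r(1)}=1$. Apply Theorem 1 to $H$. ∎

### 3.2. Nilpotency without the classification

Theorem 1 contains [M, Theorem 1.2.4]: *if $|G|$ is prime to $\operatorname{Cong}(r)$, then $G$ is nilpotent.* As in [M], Thompson's argument [T] can replace Rowley's theorem in this case.

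We use the Glauberman–Thompson theorem [G, Theorem 8.3.1]. It says that if $p$ is odd, $P$ is a Sylow $p$-subgroup of $G$, and $N_G(Z(J(P)))$ has a normal $p$-complement, then so does $G$. Here $J(P)$ is the Thompson subgroup.

Let $G$ be a counterexample of least order. By §2 it is not solvable, while all smaller $\alpha$-invariant sections are nilpotent. So $G$ has no proper non-trivial $\alpha$-invariant normal subgroup. Choose an odd prime $p$ dividing $|G|$ and an $\alpha$-invariant Sylow $p$-subgroup $P$. Then $N_G(Z(J(P)))$ is proper and $\alpha$-invariant, hence nilpotent. So $G$ has a normal $p$-complement. This complement must be trivial, so $G=P$, a contradiction.

### 3.3. Infinite groups and endomorphisms

The two other invariants enter only when finiteness and fixed-point-freeness are dropped. Let $a$ be the leading coefficient of $r$, let $\Lambda$ be its set of complex roots, and let $m$ be their largest multiplicity. With $\lambda,\mu$ ranging over $\Lambda$, put
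$$\operatorname{Discr}_*(r)=a^{1+2d^2}(m-1)!\prod_{\lambda\ne\mu}(\lambda-\mu)^m,\qquad \operatorname{Prod}(r)=a^{2d^3}\prod_{r(\lambda\mu)\ne0}r(\lambda\mu).$$
Their product $\Delta$ is a non-zero integer divisible by $a$. Indeed, the first is an integer multiple of $a$ times the $m$-th power of the discriminant of $a\prod_\lambda(t-\lambda)\in\mathbb Z[t]$. The second is rational, and each $a^{2d}r(\lambda\mu)$ is an algebraic integer.

**Theorem 6** (cf. [M, Theorem 1.2.5]). *Let $G$ be a nilpotent group with an endomorphism $\alpha$ that has a good identity $r$ of degree $d$. If $G$ has no non-trivial element of order dividing $\Delta$, then its class $c$ is at most $d^{2^d-1}$.*

*Proof.* Assume $c\geq1$. Let $R=\mathbb Z[1/\Delta]$ and $L=\bigoplus_i(\gamma_i(G)/\gamma_{i+1}(G))\otimes R$. Since $\gamma_c(G)$ embeds in $L$, there are $x_1,\dots,x_c$ in the first component with $[x_1,\dots,x_c]\ne0$.

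As $a$ is a unit in $R$, the elements $\alpha^jx_i$ with $0\le j<d$ generate an $\alpha$-invariant graded subalgebra $M=M_1\oplus\dots\oplus M_c$. It is finitely generated as an $R$-module, and $M_c\ne0$. So $M_c\neq qM_c$ for some prime $q\nmid\Delta$. Then $M\otimes_R\overline{\mathbb F}_q$ is finite-dimensional and has class $c$.

The ring $R[\Lambda]$ is integral over $R$, so reduction modulo $q$ extends to a homomorphism $R[\Lambda]\to\overline{\mathbb F}_q$, written $z\mapsto\bar z$. The eigenvalues of $\alpha$ on $M\otimes_R\overline{\mathbb F}_q$ lie in $\bar\Lambda$. For $\lambda,\mu\in\Lambda$, a non-zero $r(\lambda\mu)$ divides $\Delta$ in $R[\Lambda]$ and so is a unit. Hence $\bar\lambda\bar\mu\in\bar\Lambda$ implies $\lambda\mu\in\Lambda$.

Suppose that $\lambda,\mu\in\Lambda$ and $\bar\lambda\bar\mu^j\in\bar\Lambda$ for all $j\ge0$. By induction, $\lambda\mu^j\in\Lambda$ for all $j\ge0$. As $r(0)r(1)\ne0$, it follows that $\mu$ has finite order $u\ge2$, and that $t^u-\lambda^u$ divides $r$ over $\mathbb C$. This contradicts Lemma 2.

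So $\bar\Lambda$ contains no such progression, and in particular $0\notin\bar\Lambda$. Proposition 4 now gives the bound. ∎

The same proof gives the Lie ring version [M, Theorem 1.2.6]. Let $E$ be a Lie ring without $\Delta$-torsion that has an endomorphism annihilated by $r$. For any $c$ with $\gamma_c(E)\ne0$, use $\bigoplus_{i=1}^c\gamma_i(E)z^i\subseteq E[z]/(z^{c+1})$ in place of the associated Lie ring. This gives $c\le d^{2^d-1}$.
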